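\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Almost Lipschitz regularity for stochastic porous medium equations with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that nonlinear conservative noise makes solutions of the porous medium equation almost Lipschitz in every space dimension. For a quadratic noise flux driven by a spatially constant Brownian motion, any $m>3$, any non-zero noise intensity and any integrable datum, the solution at a fixed positive time almost surely belongs to $W^{1,p}$ for all finite $p$. Without noise its H\"older exponent can be $1/m$ or worse. The threshold $m=3$ is sharp, and solutions need not be $C^1$. For non-negative solutions we also treat the fluxes $u^q$, $1<q<2$, which include the Dean--Kawasaki scaling for $2<m<4$. The proof combines a one-sided gradient estimate of Oleinik type, valid in every direction explored by the Brownian path, with a pathwise Lipschitz estimate away from the degeneracy.
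\end{abstract}

\tableofcontents

\section{Introduction}

We study the spatial regularity of solutions to
\begin{equation}\label{spme}
\begin{cases}
du=\Delta u^{[m]}\,dt+\dfrac{\kappa}{q}\displaystyle\sum_{i=1}^d\partial_i|u|^q\circ dW^i_t & \text{in }(0,\infty)\times\T^d,\\
u(0)=u_0&\text{in }\T^d,
\end{cases}
\end{equation}
where $u^{[m]}=|u|^{m-1}u$, $d\ge1$, $\T^d=(\R/\mathbb Z)^d$ and $W$ is a standard Brownian motion in $\R^d$. Solutions are the pathwise entropy solutions of Gess and Souganidis \cite{GS}, recalled in Section \ref{sec:sol}.

Degeneracy limits the regularity of the deterministic equation. Non-negative solutions can vanish like $\mathrm{dist}^{1/(m-1)}$ at the free boundary, and signed solutions can behave like $x_1^{[1/m]}$ across their zero set \cite{V}. For integrable data the optimal Sobolev regularity is $L^m(0,T;W^{\frac2m-,m})$ \cite{G,GST}. Bruno, Gess and Weber \cite{BGW} proved that this regularity survives a multiplicative stochastic forcing. It is natural to ask whether noise can remove these singularities altogether.

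For conservative noise this has been answered in one dimension. Gassiat and Gess \cite{GG} obtained a Lipschitz bound at fixed times when $d=1$, $q=2$, $m\ge3$ and the noise intensity is large compared with $\|u_0\|_\infty^{(m-3)/2}$. They work with the Hamilton--Jacobi equation for a primitive of $u$, which has no counterpart for $d\geq2$. In general dimension, the averaging lemma of \cite{GS} gives $W^{\lambda,1}$ regularity with $\lambda<\frac23$ at best. As observed in \cite{GG}, that estimate does not exhibit a regularization by noise. We show that the regularization takes place in every dimension, for every intensity and for all integrable data.

\begin{assumption}\label{ass}
We have $m>q$, $\kappa\neq0$ and $u_0\in L^1(\T^d)$. Either $q=2$, or $1<q<2$ and $u_0\ge0$.
\end{assumption}

Our main result is the following.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, let $m>2q-1$ and fix $t>0$. There is an event of probability one, not depending on $u_0$, on which
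\[
u(t)\in W^{1,p}(\T^d)\quad\text{for all }p<\infty,\qquad u(t)^{[q-1]}\in C^\alpha(\T^d)\quad\text{for all }\alpha<1 .
\]
More precisely, on this event, for every $p\in[2,\infty)$,
\begin{equation}\label{est}
\big\|\nabla u(t)^{[q-1+\frac{2-q}{p}]}\big\|_{L^p(\T^d)}\le C,
\end{equation}
where $C$ depends only on the path $W$, on $t,p,d,m,q,\kappa$, and on an upper bound for $\|u_0\|_{L^1}$.
\end{thm}

For $q=2$ the theorem says that $u(t)$ itself is almost Lipschitz whenever $m>3$. For comparison, if $u$ is the deterministic Barenblatt solution, then $u^{q-1}$ has H\"older exponent $\frac{q-1}{m-1}<\frac12$.

The condition on $m$ comes from scaling. At amplitude $a$ and length $r$, the diffusion acts in time $r^2a^{1-m}$ and the noise in time $r^2a^{2-2q}$. Thus the noise is faster near $u=0$ exactly when $m>2q-1$. At the threshold the intensity matters.

\begin{thm}\label{critical}
Let Assumption \ref{ass} hold with $m=2q-1$, and fix $t>0$ and $p\in[2,\infty)$. There is $\kappa_0=\kappa_0(d,p)$ such that \eqref{est} holds almost surely if $|\kappa|\ge\kappa_0$.
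\end{thm}

The next result shows that the exponent $1$ cannot be exceeded and, for $q=2$, that the threshold is sharp.

\begin{thm}\label{sharp}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] Let $m\ge2q-1$ and $u_0=|\sin2\pi x_1|^{1/(q-1)}$. Almost surely there is $T>0$ such that $u(t)^{q-1}\notin C^1(\T^d)$ for all $t\in(0,T]$.
\item[(ii)] Let $q=2$, $2<m<3$ and $u_0=\sgn(\sin2\pi x_1)$. Almost surely there are $T,r>0$ such that, for all $t\in(0,T]$, $u(t)$ is odd in $x_1$ and $u(t,x)\ge x_1^{1/m}$ for $0<x_1<r$. In particular $u(t)\notin C^\alpha(\T^d)$ for any $\alpha>\frac1m$.
\end{enumerate}
\end{thm}

Equations of the form \eqref{spme} are simplified models of fluctuating hydrodynamics. The fluctuations of the zero range process lead to the generalized Dean--Kawasaki equation, in which $q=m/2$ \cite{DSZ,FG}. The case $m=4$ with spatially constant noise is singled out in \cite{GG}. For $q=m/2$ the condition $m>2q-1$ always holds, and Theorem \ref{main} gives the following.

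\begin{cor}
Let $2<m\le4$, $q=m/2$, $\kappa\ne0$ and $0\le u_0\in L^1(\T^d)$. For each $t>0$, almost surely, $u(t)^{\frac m2-1}\in C^\alpha(\T^d)$ for all $\alpha<1$.
\end{cor}

\begin{oss}
Our results concern fixed times. Unlike the estimates of \cite{BGW}, they carry no integrability in time or in probability. We do not treat spatially dependent noise or $q>2$, and we do not decide whether $u(t)^{[q-1]}$ is Lipschitz when $d\ge2$. In one dimension, under its condition on the intensity, \cite{GG} does reach this endpoint.
\end{oss}

We describe the proof for $q=2$, writing $Z=\kappa W$ and $A(u)=m|u|^{m-1}$. It rests on the quantity
\[
z=1+(Z_t-Z_s)\cdot\nabla u(t).
\]
This is a Brownian version of the expression in Oleinik's entropy condition, whose multidimensional form is due to Hoff \cite{H}. Without diffusion, $z$ stays non-negative. A straight path would give a bound in one direction only. A Brownian path surrounds its endpoint, so that as $s$ varies the one-sided bounds control the whole gradient.

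The first difficulty is that the diffusion destroys the sign of $z$. It creates a source on $\{z=0\}$ with the coefficient $A'(u)^2/A(u)\sim|u|^{m-3}$, a coefficient familiar from continuous dependence estimates \cite{CG}. We estimate the negative part of $z$ in $L^1$ and average over small perturbations of the vector $Z_t-Z_s$. After averaging, the source is bounded linearly by the total variation carried by large gradients. This gives an inequality of the form
\[
\int_{\{|\nabla u(t)|\ge K\lambda\}}|\nabla u(t)|\le\theta\,\sup_{s}\int_{\{|\nabla u(s)|\ge\lambda\}}|\nabla u(s)|,
\]
with $K$ fixed, on suitable time intervals of length comparable to $\lambda^{-2}$. Such intervals occur at a positive proportion of scales. Iteration gives power decay of the tail of $\nabla u$, with an exponent that tends to infinity as $\theta\to0$.

The second difficulty is that $\theta$ is small only if large gradients occur only where $|u|$ is small. This is the reason that a direct argument needs strong noise. We remove the restriction by a pathwise Lipschitz estimate on $\{|u|\ge\eta\}$, valid on intervals where the rescaled path is small. Its proof uses test functions transported along characteristics, as in \cite{LPS,GS}, together with De Giorgi's iteration and a blow-up argument.

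\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls the notion of solution and two changes of variables. Section \ref{sec:lemmata} contains the gradient estimates, which are deterministic. They are applied to Brownian paths in Section \ref{sec:appl} to prove Theorems \ref{main} and \ref{critical}. Theorem \ref{sharp} is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $Q_r=(-r^2,0]\times B_r$ and $z_-=\max(-z,0)$. The H\"older seminorm of order $\nu$ of a path $Z$ on an interval $I$ is $[Z]_{\nu;I}$. Functions on $\T^d$ are identified with periodic functions on $\R^d$. Constants may depend on $d,m,q$ without mention.

\subsection{Pathwise solutions}\label{sec:sol}

\begin{defn}[Regular solution]
Let $Z$ be a smooth path in $\R^d$ and $\eps\in[0,1]$. Put $\Phi(u)=u^{[m]}+\eps u$ and $A=\Phi'$. A regular solution is a spatially periodic classical solution of
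\begin{equation}\label{reg}
\partial_tu=\Delta\Phi(u)+u^{[q-1]}\dot Z\cdot\nabla u
\end{equation}
with smooth initial datum, where either the datum is strictly positive, or $q=2$ and $\eps>0$.
\end{defn}

The equation is uniformly parabolic on the range of the datum, so regular solutions exist globally. If $m\ge2q-1$, their gradient is also of class $C^{1}$ in time and $C^2$ in space. They satisfy the comparison principle and the $L^1$ contraction. By translation invariance, $\|\nabla u(t)\|_{L^1}$ is non-increasing. On $\T^d$ we also have, uniformly in $Z$ and $\eps$,
\begin{equation}\label{smoothing}
\|u(t)\|_{L^\infty}\le1+C(1+t^{-d/2})\|u_0\|_{L^1}.
\end{equation}
Indeed, the last term of \eqref{reg} vanishes when tested with a power of $(\pm u-1)_+$, and $A\ge1$ on $\{|u|\ge1\}$. The Nash--Moser argument for the heat equation therefore applies.

We use the following facts from \cite[Section 2]{GS}. For a $C^2$ flux, a continuous driving path and a bounded datum of bounded variation on $\T^d$, there is a unique pathwise entropy solution in $C([0,T];L^1)$. It depends continuously on the path in the uniform norm. The solution map is an $L^1$ contraction and thereby extends to $L^1$ data. For smooth paths it gives the usual kinetic solution \cite{CP}, which is the vanishing viscosity limit.

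This defines the solution of \eqref{spme} for $q=2$. For $q<2$ it applies to smooth strictly positive data, since the flux is smooth on their range. The solution for $0\le u_0\in L^1$ is then defined by the $L^1$ contraction.

Extend $W$ by zero to negative times. Let $Z^n$ be the convolution of $\kappa W$ with a smooth probability density supported in $(0,1/n)$. By the above facts and a diagonal argument, there are $\eps_n\downarrow0$ with the following property. If admissible smooth data $u_0^n$ converge to $u_0$ in $L^1$, then the regular solutions $u^n$ associated with $(Z^n,\eps_n,u^n_0)$ satisfy
\begin{equation}\label{conv}
u^n(t)\to u(t)\quad\text{in }L^1(\T^d)\text{ for every }t\geq 0.
\end{equation}
For strictly positive data one may also take $\eps_n=0$.

\subsection{Changes of variables}
Let $v=u^{[q-1]}$, $U(k)=k^{[1/(q-1)]}$ and $P=\Phi\circ U$. Then \eqref{reg} becomes
\begin{equation}\label{veq}
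\partial_tU(v)=\Delta P(v)+v\,\dot Z\cdot\nabla U(v).
\end{equation}
We also call $v$ a regular solution. Equations of the form \eqref{veq} are stable under Galilean transformations and scaling. Given $(t_0,x_0)$, $k_0\in\R$ and $r,\delta>0$, the function
\begin{equation}\label{scale}
\hat v(t,x)=\frac1\delta\Big(v\big(t_0+r^2t,\;x_0+rx-k_0(Z_{t_0+r^2t}-Z_{t_0})\big)-k_0\Big)
\end{equation}
solves \eqref{veq} with
\[
\hat U(k)=\frac{U(k_0+\delta k)-U(k_0)}\delta,\qquad \hat P(k)=\frac{P(k_0+\delta k)-P(k_0)}\delta,
\]
and $\hat Z_t=\frac\delta r(Z_{t_0+r^2t}-Z_{t_0})$.

Where $U'>0$, put $a=P'/U'$ and $b=P''/U'$. Then \eqref{veq} reads $\mathcal Nv=0$, with
\[
\mathcal Nv=\partial_tv-v\dot Z\cdot\nabla v-a(v)\Delta v-b(v)|\nabla v|^2 .
\]
Suppose that two functions $v,V$ are related by
\begin{equation}\label{char}
v(t,x)=V(t,x+v(t,x)Z_t),\qquad|Z_t|\,|\nabla V|\le\tfrac12 .
\end{equation}
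Let $g=(1-Z\cdot\nabla V)^{-1}$ and $J=I+Z\otimes\nabla v$. The chain rule gives $\nabla v=g\nabla V$ and
\begin{equation}\label{chareq}
\mathcal Nv=g\Big(\partial_tV-a(V)\tr(J^{T}D^2V\,J)-g\,b(V)|\nabla V|^2\Big).
\end{equation}
The right-hand side does not contain $\dot Z$. In one dimension $J=g$.

\section{Gradient Lemmata}\label{sec:lemmata}

\subsection{Estimates away from the degeneracy}

We use one result on the deterministic equation \cite{D,Liao}. Let $u$ be a bounded local weak solution of $\partial_tu=\Delta u^{[m]}$ in $Q_r$, of any sign, with $\nabla u^{[(m+1)/2]}\in L^2$. Then $u$ has a representative that is continuous in $Q_r$, including the final time.

\begin{lem}\label{compact}
Let $v_n$ be classical solutions of \eqref{veq} in $Q_1$ with data $(U_n,P_n,Z^n)$, such that $|v_n|\le M$ and $\sup|Z^n|\to0$. Assume that $U_n\to U$ and $P_n\to P$ in $C^1_{\mathrm{loc}}(\R)$. Assume that for some $N\geq1$, on each compact interval and for all large $n$,
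\begin{equation}\label{lower}
U_n(k')-U_n(k)\ge c(k'-k)^N,\qquad P_n(k')-P_n(k)\ge c(k'-k)^N\qquad(k<k').
\end{equation}
Finally, assume that either $U(k)=k^{[1/(q-1)]}$ and $P=U^{[m]}$, or $U$ and $P$ are linear. Then a subsequence of $v_n$ converges uniformly on $\overline{Q_{1/2}}$ to a continuous weak solution of $\partial_tU(v)=\Delta P(v)$.
\end{lem}

\begin{proof}
We omit the index $n$ in Steps 1 and 3. Constants do not depend on $n$, which is taken large.

\emph{Step 1: Energy estimate.} For a Lipschitz function $\psi(t,y,k)$ let $\psi^\sharp(t,x,k)=\psi(t,x+kZ_t,k)$. Fix $k_*\in\R$. Suppose that $\psi^\sharp$ vanishes when $x$ is near $\partial B_1$ and $k$ lies between $k_*$ and $v(t,x)$. Then
\begin{equation}\label{id}
\frac d{dt}\int\!\!\int_{k_*}^{v}\psi^\sharp U'\,dk\,dx+\int\nabla\big[\psi^\sharp(t,x,v)\big]\cdot\nabla P(v)\,dx=\int\!\!\int_{k_*}^v(\partial_t\psi)^\sharp U'\,dk\,dx .
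\end{equation}
Indeed, the terms containing $\dot Z$ add up to $\dot Z\cdot\nabla_x\int_{k_*}^vk\psi^\sharp U'dk$, which has integral zero.

Let $\phi(t,y)$ be smooth, with $0\le\phi\le2M+2$ and $\phi=2M+2$ outside a compact subset of $(-1,\infty)\times B_1$. Put
\[
\Psi(t,x,k)=k-\phi(t,x+kZ_t),\qquad\Theta=\Psi(t,x,v),\qquad S_l=\{\Theta>l\}\cap Q_1,
\]
for $|l|\le M+1$. Since $Z$ is small, $\frac12\le\partial_k\Psi\le\frac32$, and $S_l$ stays away from the parabolic boundary. Moreover,
\[
\nabla\Theta\cdot\nabla P(v)=P'(v)\big(\partial_k\Psi\,|\nabla v|^2-\nabla\phi\cdot\nabla v\big)\ge P'(v)\big(\tfrac14|\nabla v|^2-|\nabla\phi|^2\big).
\]
Hence \eqref{id} with $\psi=(k-\phi-l)_+$ and $k_*=-M-1$ yields
\begin{equation}\label{energy}
\sup_t\int\!\!\int_{k_*}^v(\Psi-l)_+U'\,dk\,dx+\iint_{S_l}P'(v)|\nabla v|^2\le C_\phi|S_l| .
\end{equation}

\emph{Step 2: Convergence in $L^1$.} Take $\phi=0$ near $\overline{Q_{3/4}}$ and $l=-M-1$. Then \eqref{energy} bounds $P_n'(v_n)|\nabla v_n|^2$ in $L^1(Q_{3/4})$, and therefore $\nabla P_n(v_n)$ in $L^2(Q_{3/4})$. By \eqref{lower}, the $v_n$ are equicontinuous in $L^1_{\mathrm{loc}}$ under spatial translations. For $\varphi\in C_c^\infty(B_{3/4})$, identity \eqref{id} with $\psi=\varphi(y)$ and $k_*=0$ gives
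\[
\Big|\int\big(U_n(v_n(t'))-U_n(v_n(t))\big)\varphi\,dx\Big|\le C_\varphi\big(|t'-t|^{1/2}+\sup|Z^n|\big).
\]
Thus the spatial mollifications of $U_n(v_n)$ have locally uniformly convergent subsequences. Together, these facts show that a subsequence of $v_n$ converges in $L^1(Q_{3/4})$ to some $v$.

Passing to the limit in \eqref{id} with $\psi=\varphi(t,y)$, we find that $\partial_tU(v)=\Delta P(v)$ weakly. The energy bound gives $\nabla G(v)\in L^2$, where $G'=\sqrt{P'}$. In the nonlinear case this implies $\nabla U(v)^{[(m+1)/2]}\in L^2$, since $U'$ is locally bounded. So $v$ is continuous in $Q_{3/4}$ in both cases.

\emph{Step 3: De Giorgi's inequality.} Let $l<l'\le l+1$ lie in $[-M-1,M+1]$, and write $S_l(t)$ for the time slices. On $S_{l'}$ we have $\Psi-l\ge(l'-l)/2$ for $k\in[v-(l'-l)/3,v]$. By \eqref{lower} and \eqref{energy},
\[
\sup_t|S_{l'}(t)|\le C(l'-l)^{-N-1}|S_l| .
\]
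Define $\bar v(t,x)$ by $\Psi(t,x,\bar v)=l$. It is bounded and has a bounded spatial gradient. The function $f=(P(v)-P(\bar v))_+$ vanishes outside $S_l$, and $f\ge c(l'-l)^N$ on $S_{l'}$. By \eqref{energy} and the Cauchy--Schwarz inequality, $\iint|\nabla f|\le C|S_l|$. The Sobolev inequality in $W^{1,1}_0(B_1)$ gives
\[
\int|S_{l'}(t)|^{1-1/d}\,dt\le C(l'-l)^{-N}|S_l|,
\]
with $0^0=0$. Consequently,
\begin{equation}\label{DG}
|S_{l'}|\le C_\phi(l'-l)^{-2N-1}|S_l|^{1+1/d}.
\end{equation}
The usual iteration shows that, for $\delta>0$, the set $S_{l+\delta}$ is empty if $|S_l|$ is small enough in terms of $\delta$ and $C_\phi$.

\emph{Step 4: Uniform convergence.} Fix $(t_0,x_0)\in\overline{Q_{1/2}}$ and $\delta\in(0,\frac13)$, and let $k_0=v(t_0,x_0)$. Choose a neighbourhood $\mathcal O$ of this point in $Q_{3/4}$ on which $v\le k_0+\delta$. Take $\phi=0$ near $(t_0,x_0)$ and $\phi=2M+2$ outside a sufficiently small ball around it. Then
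\[
S_{k_0+2\delta}\subset\mathcal O\cap\{v_n>k_0+2\delta\},
\]
and the measure of this set tends to zero. By Step 3, $v_n\le k_0+3\delta$ for large $n$, on a neighbourhood of $(t_0,x_0)$ that does not depend on $n$.

The lower bound follows by considering $-v_n$, which solves \eqref{veq} with the data $-U_n(-\cdot)$, $-P_n(-\cdot)$, $-Z^n$. A finite covering of $\overline{Q_{1/2}}$ concludes the proof.
\end{proof}

\begin{lem}\label{holder}
Let $0<\eta\le M$. There are $\eps_1,r_0,C>0$ with the following property. Let $v$ be a regular solution, of any period, on $I=[t_0-1,t_0]$, with $|v|\le M$, $\eps\le\eps_1$ and $[Z]_{1/3;I}\le\eps_1$. If $k_0=v(t_0,x_0)$ satisfies $|k_0|\ge\eta$, then
\[
\big|v\big(t,x_0+x-k_0(Z_t-Z_{t_0})\big)-k_0\big|\le Cr^{1/2}
\]
whenever $r\le r_0$, $t_0-r^2\le t\le t_0$ and $|x|\le r$.
\end{lem}

\begin{proof}
We first claim that there are $\varrho\in(0,\frac14)$ and $\delta_0>0$, depending on $\eta$ and $M$, such that the function $\hat v$ in \eqref{scale} satisfies
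\begin{equation}\label{decay}
\sup_{Q_1}|\hat v|\le1,\quad\max\big(\delta,\eps,\sup|\hat Z|\big)\le\delta_0\quad\Longrightarrow\quad\sup_{Q_\varrho}|\hat v|\le\varrho^{1/2}.
\end{equation}
Consider a sequence along which $\delta$, $\eps$ and $\sup|\hat Z|$ tend to zero and $k_0$ converges. The functions $\hat U,\hat P$ then converge to linear functions with positive slopes. By Lemma \ref{compact}, a subsequence of $\hat v$ converges uniformly on $\overline{Q_{1/2}}$ to a solution of a heat equation. Its diffusivity lies in a compact subset of $(0,\infty)$ determined by $\eta$ and $M$. The limit is bounded by $1$ and vanishes at the origin, so it is bounded by $C_0\varrho$ on $Q_\varrho$, with $C_0=C_0(\eta,M)$. Choosing $C_0\varrho<\varrho^{1/2}$ proves \eqref{decay} by contradiction.

Next, there are $r_0,\eps_1>0$ such that $|\hat v|\le1$ on $Q_1$ for $(r,\delta)=(r_0,\delta_0)$. Otherwise there would be counterexamples with $r_0,\eps_1\to0$. After translation, the nonlinear case of Lemma \ref{compact} would give a subsequence converging uniformly to a continuous function, a contradiction. We decrease $\eps_1$ so that $\eps_1\le\min(\delta_0,r_0^{1/3})$.

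For $r_j=r_0\varrho^j$ and $\delta_j=\delta_0\varrho^{j/2}$, the rescaled path satisfies $\sup|\hat Z|\le\delta_jr_j^{-1/3}\eps_1\le\delta_0$. By \eqref{decay} and induction, $|\hat v|\le1$ on $Q_1$ for every pair $(r_j,\delta_j)$. This is the assertion.
\end{proof}

\begin{lem}\label{lip}
Let $M,\eta>0$. There are $\eps_1,L>0$ with the following property. If $v$ is a regular solution, of any period, on $[-2,0]$, with $|v|\le M$, $\eps\le\eps_1$ and $[Z]_{1/3;[-2,0]}\le\eps_1$, then
\[
|\nabla v|\le L\qquad\text{on }\{|v|\ge2\eta\}\cap\{t\ge-\tfrac12\}.
\]
\end{lem}

\begin{proof}
We may assume $\eta\le M$, and we take $\eps_1\le1$ from Lemma \ref{holder}. Let $w=(\min\{|v|-\eta,\,t+1\})_+\le1$, and let $(t_0,x_0)$ be a maximum point of $w^2|\nabla v|$. Denote by $w_0,k_0,\lambda$ the values of $w,v,|\nabla v|$ at this point. It suffices to bound $w_0^2\lambda$. Suppose that $w_0^2\lambda\ge1$. We show that $\lambda$ cannot be large, writing $o(1)$ for quantities that tend to zero as $\lambda\to\infty$, uniformly in the solution.

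Define $\hat v$ by \eqref{scale} with $r=\lambda^{-7/4}$ and $\delta=\lambda r=\lambda^{-3/4}$. On the image of $Q_2$, Lemma \ref{holder} gives $|v-k_0|\le C\lambda^{-7/8}$. Since $w_0\ge\lambda^{-1/2}$, we have $w\ge w_0/2$ there, and hence $|\nabla v|\le4\lambda$. Therefore, on $Q_2$,
\[
|\nabla\hat v|\le4,\qquad|\nabla\hat v(0,0)|=1,\qquad|\hat v|\le C\lambda^{-1/8},\qquad|\hat Z|\le C\lambda r^{2/3}=C\lambda^{-1/6}.
\]
The coefficients of the equation for $\hat v$ are $a(k_0+\delta\,\cdot)$ and $\delta\,b(k_0+\delta\,\cdot)$, where $\eta\le|k_0|\le M$.

For each $t$, the map $x\mapsto x+\hat v\hat Z_t$ is $C^1$-close to the identity on $B_2$. Thus \eqref{char}, with $\hat v$ and $\hat Z$, defines a function $V$ on $Q_1$. By \eqref{chareq},
\[
\partial_tV-\sum_{i,j}a_{ij}\partial_{ij}V=f,\qquad|a_{ij}-a(k_0)\delta_{ij}|+|f|+|V|=o(1)\quad\text{in }Q_1 .
\]
The interior $W^{2,1}_p$ estimate holds for coefficients uniformly close to those of a heat operator \cite[Chapter VII]{Lie}. Taking $p>d+2$ gives $|\nabla V(0,0)|=o(1)$. However, $\hat Z_0=0$ implies $|\nabla V(0,0)|=|\nabla\hat v(0,0)|=1$. Hence $\lambda$ is bounded.
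\end{proof}

\subsection{The one-sided estimate}

In this subsection $m\ge2q-1$ and $u$ is a regular solution on $\T^d$. Let
\[
\zeta(u)=\frac{|u|^{2-q}}{q-1},\qquad\gamma(u)=\frac{\zeta(u)^2A'(u)^2}{A(u)},
\]
with $\zeta\equiv1$ if $q=2$. Then $\nabla u=\zeta\nabla v$. Assumption \ref{ass} ensures that $\zeta$ is positive and concave on the range of $u$. Uniformly in $\eps$,
\begin{equation}\label{gamma}
\gamma(u)\le\frac{m(m-1)^2}{(q-1)^2}\,|u|^{m+1-2q}.
\end{equation}
We measure large gradients by
\[
E(t,\lambda)=\int_{\{|\nabla v(t)|\ge\lambda\}}|\nabla u(t)|\,dx .
\]

\begin{lem}\label{oleinik}
Let $\rho,\tau,\gamma_0>0$ satisfy $\gamma_0\tau\le\rho^2$, and let $0\le t-s\le\tau$. Assume that $|Z-Z_s|\le3\rho$ on $[s,t]$. Assume also that $\gamma(u)\le\gamma_0$ at every point of $[s,t]\times\T^d$ where $|\nabla v|\ge\frac1{4\rho}$. Then
\[
\int_{\T^d}\Big(\zeta(u(t))+(Z_t-Z_s)\cdot\nabla u(t)\Big)_-dx\le C(d)\sqrt{\gamma_0\tau}\,\sup_{[s,t]}E\Big(\cdot,\frac1{4\rho}\Big).
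\]
\end{lem}

\begin{proof}
From \eqref{reg} and $\zeta\nabla v=\nabla u$ we obtain
\begin{align*}
\partial_t\partial_iu&=\Delta(A\,\partial_iu)+\dv(v\,\partial_iu\,\dot Z),\\
\partial_t\zeta&=\Delta(A\zeta)-\dv(\zeta\nabla A)-A\zeta''|\nabla u|^2+\dv(v\zeta\dot Z)-\dot Z\cdot\nabla u ,
\end{align*}
where $A,\zeta,\zeta''$ are evaluated at $u$. Let $\ell=\sqrt{\gamma_0\tau}\le\rho$. For $h\in B_\ell$ define, on $[s,t]\times\T^d$,
\[
z=z_h=\zeta(u)+(h+Z-Z_s)\cdot\nabla u .
\]
Differentiating $Z$ produces $\dot Z\cdot\nabla u$, which cancels the last term above. Thus
\begin{equation}\label{zeq}
\partial_tz=\dv\Big(A\nabla z-\zeta\nabla A+z\,(\nabla A+v\dot Z)\Big)-A\zeta''|\nabla u|^2 .
\end{equation}

Let $\beta_n$ be smooth, convex and zero on $[0,\infty)$. We require that $\beta_n''$ be supported in $[-\frac1n,0]$, be bounded by $Cn$ and have integral one. Then $\beta_n'\le0$, $\beta_n(z)\le z_-$ and $\beta_n(z)\to z_-$ uniformly. Multiply \eqref{zeq} by $\beta_n'(z)$. The last term gives a non-positive contribution because $\zeta''\le0$. By Young's inequality,
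\begin{equation}\label{kato}
\frac d{dt}\int\beta_n(z)\,dx\le\frac14\int\beta_n''(z)\,\gamma(u)|\nabla u|^2dx-\int z\beta_n''(z)\,\nabla z\cdot(\nabla A+v\dot Z)\,dx .
\end{equation}
The function $z\beta_n''(z)$ is bounded and tends to zero pointwise. After integration in time and in $h$, the last term therefore tends to zero.

We now average over $h\in B_\ell$. For any unit vector $\nu$, the image of the uniform distribution on $B_\ell$ under $h\mapsto h\cdot\nu$ has density at most $C(d)/\ell$. Also, $z_h>0$ unless $\zeta\le4\rho|\nabla u|$, that is, unless $|\nabla v|\ge\frac1{4\rho}$. Hence
\[
\frac1{|B_\ell|}\int_{B_\ell}\beta_n''(z_h)\,dh\;\gamma(u)|\nabla u|^2\le\frac{C(d)\gamma_0}{\ell}\,|\nabla u|\,\mathbf 1_{\{|\nabla v|\ge1/(4\rho)\}} .
\]
At time $s$ we have $(z_h)_-\le\ell|\nabla u|\mathbf 1_{\{|\nabla v|\ge1/\ell\}}$. At time $t$, Jensen's inequality bounds $(z_0)_-$ by the average of $(z_h)_-$. Integrating \eqref{kato} and letting $n\to\infty$, we arrive at
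\[
\int(z_0(t))_-\,dx\le\Big(\ell+\frac{C(d)\gamma_0\tau}\ell\Big)\sup_{[s,t]}E\Big(\cdot,\frac1{4\rho}\Big).\qedhere
\]
\end{proof}

\begin{defn}[Tour]
A continuous path $Z$ makes a tour of size $\rho$ on $[t-\tau,t]$ if the following two conditions hold. Its range on this interval has diameter less than $3\rho$. For each $e\in\{\pm e_1,\dots,\pm e_d\}$ there is $s_e\in[t-\tau,t-\frac\tau2]$ such that
\[
|Z_{t'}-Z_{s_e}-\rho e|<\frac\rho{2\sqrt d}\qquad\text{for all }t'\in[t-\tfrac\tau2,t].
\]
\end{defn}

This condition is open in the uniform norm. It is satisfied by a path in $\overline{B_\rho}$ that visits the points $\pm\rho e_i$ and then rests at the origin during the second half of the interval.

\begin{lem}\label{tour}
Let $Z$ make a tour of size $\rho$ on $I=[t-\tau,t]$, and let $0<\gamma_0\le\rho^2/\tau$. Assume that $\gamma(u)\le\gamma_0$ at every point of $I\times\T^d$ where $|\nabla v|\ge\frac1{4\rho}$. Then, with a constant $C_d\ge1$ depending only on $d$,
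\[
\sup_{[t-\tau/2,\,t]}E\Big(\cdot,\frac{4\sqrt d}\rho\Big)\le C_d\frac{\sqrt{\gamma_0\tau}}\rho\,\sup_IE\Big(\cdot,\frac1{4\rho}\Big).
\]
\end{lem}

\begin{proof}
Let $t'\in[t-\frac\tau2,t]$, and consider a point where $|\nabla v(t')|\ge4\sqrt d/\rho$. There $\zeta\le\rho|\nabla u|/(4\sqrt d)$. Choose $e$ with $e\cdot\nabla u\le-|\nabla u|/\sqrt d$. Then
\[
\zeta+(Z_{t'}-Z_{s_e})\cdot\nabla u\le\frac{\rho|\nabla u|}{\sqrt d}\Big(\frac14-1+\frac12\Big)=-\frac{\rho|\nabla u|}{4\sqrt d}.
\]
Apply Lemma \ref{oleinik} on each of the $2d$ intervals $[s_e,t']$ and sum.
\end{proof}

\section{Application to Stochastic Porous Medium Equations}\label{sec:appl}

Let $K=16\sqrt d$ and $\tau_j=K^{-2j}$. Let $\pi_0$ be the probability that $W$ makes a tour of size $1$ on $[0,1]$. It depends only on $d$, and it is positive because Wiener measure has full support. The next lemma contains all that we use about Brownian motion in this section.

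\begin{lem}\label{bm}
Fix $t>0$. Almost surely the following hold.
\begin{enumerate}
\item[(a)] The set $G$ of $j\in\mathbb N$ such that $W$ makes a tour of size $K^{-j}$ on $[t-\tau_j,t]$ has asymptotic density $\pi_0$.
\item[(b)] For every $i$ with $\tau_i<t$, the set $G_i$ of $j\in\mathbb N$ such that $W$ makes a tour of size $K^{-j}$ on $[t-\tau_i+\tau_j,\,t-\tau_i+2\tau_j]$ has asymptotic density $\pi_0$.
\item[(c)] For every $c>0$ there are infinitely many $i$ with $[W]_{1/3;[t-5\tau_i,t]}\le c\,\tau_i^{1/6}$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $i$, the intervals in (b) are disjoint. So (b) follows from scaling and the law of large numbers. For (a) and (c), extend $s\mapsto W_{t-s}-W_t$ to a Brownian motion $B$ on $[0,\infty)$. The map $B\mapsto KB(K^{-2}\,\cdot)$ preserves Wiener measure and is ergodic. Both assertions follow from Birkhoff's theorem, since small balls in $C^{1/3}([0,5])$ have positive Wiener measure.
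\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a path with the properties in Lemma \ref{bm}, and fix $p\ge2$ and $R>0$. Assume first that $u_0$ is smooth, strictly positive if $q<2$, and that $\|u_0\|_{L^1}\le R$. Let $u^n$ be the approximations in \eqref{conv} with datum $u_0$, and let $v^n,E^n$ be the associated quantities. By \eqref{smoothing}, there is $M=M(t,R)$ such that $|u^n|,|v^n|\le M$ on $[t/2,t]$. Below, constants and indices may depend on the path and on $t,p,\kappa,R$, but not otherwise on $u_0$.

Choose $\theta\in(0,1)$ with $\theta^{\pi_0/2}\le K^{-p}$, and set
\[
\gamma_0=\Big(\frac{\theta\kappa}{C_d}\Big)^2,\qquad\rho_j=|\kappa|K^{-j}.
\]
With $(\tau,\rho)=(\tau_j,\rho_j)$, we have $\gamma_0\tau\le\rho^2$, and the factor in Lemma \ref{tour} equals $\theta$. If $S\subset\mathbb N$ has density $\pi_0$, then for any fixed $j_0$,
\begin{equation}\label{count}
\theta^{\#(S\cap[j_0,j))}\le CK^{-pj}\qquad(j\ge j_0).
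\end{equation}

\emph{Step 1: Large gradients occur only near the degeneracy.} Since $m>2q-1$, \eqref{gamma} provides $\eta>0$ such that $\gamma(u^n)\le\gamma_0$ wherever $|v^n|\le2\eta$. Let $\eps_1,L$ be given by Lemma \ref{lip} for $M$ and $\eta$. By Lemma \ref{bm}(c), choose $i$ with $5\tau_i\le t/2$ and
\[
|\kappa|\,[W]_{1/3;[t-5\tau_i,t]}\le\eps_1\tau_i^{1/6}.
\]
For large $n$, the same bound holds for $[Z^n]_{1/3;[t-4\tau_i,t]}$, and $\eps_n\le\eps_1$. Rescale by \eqref{scale} with $t_0=t$, $k_0=0$, $\delta=1$ and $r=\sqrt{2\tau_i}$. Lemma \ref{lip} gives $|\nabla v^n|\le L/r$ on $\{|v^n|\ge2\eta\}$ at all times in $[t-\tau_i,t]$.

Choose $j_0>i$ with $1/(4\rho_{j_0})>L/r$. For large $n$ and all $j\ge j_0$,
\begin{equation}\label{small}
\gamma(u^n)\le\gamma_0\quad\text{at every point of }[t-\tau_i,t]\times\T^d\text{ where }|\nabla v^n|\ge\frac1{4\rho_j}.
\end{equation}
Any finite collection of tours of $\kappa W$ is also made by $Z^n$ for large $n$. So, for each $J$, Lemma \ref{tour} applies to $u^n$ on all the intervals in Lemma \ref{bm}(a),(b) with $j\in G$, respectively $j\in G_i$, and $j_0\le j\le J$, provided that $n$ is large.

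\emph{Step 2: Total variation.} Let $s_0=t-\tau_i$ and $X_j^n=\|\nabla u^n(s_0+2\tau_j)\|_{L^1}$. Total variation is non-increasing in time, so $X_j^n\le X^n_{j+1}\le\|\nabla u_0\|_{L^1}$. For every $\lambda>0$ and $s\in[t/2,t]$,
\[
\|\nabla u^n(s)\|_{L^1}\le\lambda\,\zeta(M)+E^n(s,\lambda).
\]
If $j\in G_i$, Lemma \ref{tour} on $[s_0+\tau_j,s_0+2\tau_j]$ therefore gives
\[
X^n_j\le CK^j+\theta\,\|\nabla u^n(s_0+\tau_j)\|_{L^1}\le CK^j+\theta X^n_{j+1}.
\]
Iterating from $j_0$ to $J$ and using \eqref{count}, we obtain
\[
\limsup_{n\to\infty}X^n_{j_0}\le C\sum_{j\ge j_0}K^{(1-p)j}+CK^{-pJ}\|\nabla u_0\|_{L^1}.
\]
Letting $J\to\infty$ removes the dependence on $\nabla u_0$. Since $t-\tau_{j_0}\ge s_0+2\tau_{j_0}$, it follows that
\begin{equation}\label{tv}
\limsup_{n\to\infty}\ \sup_{s\in[t-\tau_{j_0},t]}\|\nabla u^n(s)\|_{L^1}\le C.
\end{equation}

\emph{Step 3: The tail of the gradient.} For $j\ge j_0$ let
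\[
Y^n_j=\sup_{[t-\tau_j,t]}E^n\Big(\cdot,\frac1{4\rho_j}\Big).
\]
This is non-increasing in $j$. By the choice of $K$, we have $4\sqrt d/\rho_j=1/(4\rho_{j+1})$ and $\tau_{j+1}\le\tau_j/2$. Thus Lemma \ref{tour} gives $Y^n_{j+1}\le\theta Y^n_j$ for $j\in G$ and large $n$. By \eqref{count} and \eqref{tv}, $\limsup_nY^n_j\le CK^{-pj}$. Using \eqref{tv} again for small $\lambda$, we conclude that
\begin{equation}\label{tail}
\limsup_{n\to\infty}E^n(t,\lambda)\le C(1+\lambda)^{-p}\qquad\text{for all }\lambda>0.
\end{equation}

\emph{Conclusion.} Let $\varphi\in C^1(\T^d;\R^d)$ with $|\varphi|\le1$. At time $t$,
\[
\int\big(u^n\dv\varphi-\lambda\zeta(u^n)|\varphi|\big)\,dx\le\int\big(|\nabla u^n|-\lambda\zeta(u^n)\big)_+dx\le E^n(t,\lambda).
\]
The left-hand side is continuous under bounded $L^1$ convergence. We let $n\to\infty$, and then approximate a general datum with $\|u_0\|_{L^1}<R$ by admissible smooth data. This gives, for the solution of \eqref{spme} at time $t$,
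\[
\int\big(u\dv\varphi-\lambda\zeta(u)|\varphi|\big)\,dx\le C(1+\lambda)^{-p}.
\]
Hence $u(t)\in BV$, and the positive part of the measure $|Du|-\lambda\zeta(u)\,dx$ has mass at most $C(1+\lambda)^{-p}$. Letting $\lambda\to\infty$ shows that $Du$ has no singular part. Multiplying by $\lambda^{p-2}$ and integrating over $\lambda>0$ gives
\[
\int_{\{\nabla u\neq0\}}|\nabla u|^p\zeta(u)^{1-p}\,dx=p(p-1)\int_0^\infty\lambda^{p-2}\int\big(|\nabla u|-\lambda\zeta(u)\big)_+dx\,d\lambda\le C .
\]
As $\zeta(u)$ is bounded, $u(t)\in W^{1,p}$. For $q=2$ this is \eqref{est}. For $q<2$ put $\mu=q-1+\frac{2-q}p$, so that $(\mu-1)p=(2-q)(1-p)$. The last display then bounds $\nabla(u+\delta)^\mu$ in $L^p$ uniformly in $\delta>0$, and \eqref{est} follows as $\delta\to0$.

Finally, for $p>d$, Morrey's embedding shows that $u(t)^{[q-1]}$ is H\"older continuous of order $(1-\frac dp)\frac{q-1}\mu$. This order tends to $1$ as $p\to\infty$.
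\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
If $m=2q-1$, then \eqref{gamma} gives $\gamma\le4m\le12$ everywhere. In the preceding proof $\theta$ depends only on $d$ and $p$. Hence \eqref{small} holds for any $i$ with $\tau_i\le t/2$ and any $j_0>i$ as soon as $|\kappa|\ge\sqrt{12}\,C_d/\theta$. Step 1 is then unnecessary, and the rest of the proof is unchanged.
\end{proof}

\appendix
\section{Optimality of the exponents}\label{app}

Both data in Theorem \ref{sharp} depend only on $x_1$. We may therefore take $d=1$, with the first component of $W$ as the driving path. Recall that $Z^n_0=0$. We write $Z$ for $Z^n$; the times $T$ and all constants below are independent of large $n$.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
We use $\eps=0$ and the positive data $v_0^\delta=(\sin^22\pi x+\delta^2)^{1/2}$, $0<\delta\le1$. With $\mu=\frac{m-1}{q-1}\ge2$, we have $a(k)=mk^\mu$ and $0\le b(k)\le Ck^{\mu-1}$ for $k>0$. Consider
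\[
\overline V=e^{Bt}(\sin^22\pi y+\delta^2)^{1/2},\qquad\underline V=e^{-Bt}|\sin2\pi y| .
\]
Suppose that $e^{BT}\le2$ and $|Z|\le\frac1{8\pi}$ on $[0,T]$. Then both functions have slope at most $4\pi$, so \eqref{char} defines corresponding functions $\overline v,\underline v$, and $\frac23\le g\le2$.

We have $\overline V\le3$ and $\overline V|\overline V_{yy}|\le C$. Hence
\[
g^2a(\overline V)|\overline V_{yy}|+g\,b(\overline V)\overline V_y^2\le C\overline V^{\mu-1}\le C\overline V .
\]
Where $\underline V>0$, we have $\underline V_{yy}=-4\pi^2\underline V$ and $b\geq0$. Fix a large constant $B$, and then $T$ as above. By \eqref{chareq}, $\overline v$ is a supersolution. Likewise $\underline v$ is a subsolution on $(-\frac12,0)$ and on $(0,\frac12)$, and it vanishes at the endpoints.

Comparison, followed by the limits $n\to\infty$ and $\delta\to0$, gives
\[
c|x|\le u(t,x)^{q-1}\le C|x|
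\]
for almost every small $x$ and all $t\le T$. Thus $u(t)^{q-1}\notin C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Since $m<3$, we can choose $\nu\in(\frac{m-1}{m+1},\frac12)$. Then $\sigma=(m+1)\nu+1-m$ is positive. Almost surely $[Z^n]_{\nu;(-\infty,1]}$ is bounded uniformly in $n$, and the constants below depend on this bound.

\emph{Step 1: A subsolution near the origin.} Let $\chi$ be a smooth probability density supported in $(0,1)$. For $0<k\le1$ put
\[
Y(t,k)=Z_t-\int Z_{t-k^{m+1}s}\,\chi(s)\,ds .
\]
Placing derivatives on the kernel gives
\[
|\partial_k^iY|\le Ck^{(m+1)\nu-i}\quad(i=0,1,2),\qquad|\partial_tY-\dot Z|\le Ck^{(m+1)(\nu-1)} .
\]
Define
\[
X(t,k)=\int_0^kA(l)\big(1-l^{\sigma/2}\big)\,dl-kY(t,k).
\]
Since $A(k)\ge mk^{m-1}$ and $|A'(k)|\le CA(k)/k$, uniformly in $\eps$,
\[
\frac{X_k}A=1-k^{\sigma/2}+O(k^\sigma),\qquad\partial_k\frac{X_k}A=-\frac\sigma2k^{\sigma/2-1}+O(k^{\sigma-1}),
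\]
and $X_t+k\dot Z=O(k^{\sigma-1})$. Hence there is a small $k_1\in(0,\frac14)$ such that, for $0<k\le k_1$ and $t\le1$,
\[
\tfrac12A\le X_k\le A,\qquad X_t+k\dot Z+\partial_k\frac A{X_k}\ge0 .
\]
Define $\underline u$ on $0\le x\le X(t,k_1)$ by $\underline u(t,X(t,k))=k$. Then
\[
\partial_t\underline u-\partial_x^2\Phi(\underline u)-\underline u\,\dot Z\,\partial_x\underline u=-\frac1{X_k}\Big(X_t+k\dot Z+\partial_k\frac A{X_k}\Big)\le0 .
\]
Moreover $\frac12\Phi(k)\le X(t,k)\le\Phi(k)$. In particular $\underline u\ge\Phi^{-1}(x)$, and $X(t,k_1)\in[\frac12k_1^m,2k_1^m]$ for small $\eps$.

\emph{Step 2: Comparison.} Take $\phi\in C_c^\infty(0,\frac12)$ with $0\le\phi\le1$ and $\phi=1$ on $[\frac14k_1^m,\frac14]$. Choose smooth odd periodic data $u_0^n\to u_0$ that take values in $[0,1]$ on $[0,\frac12]$ and dominate both $\phi$ and $\underline u(0,\cdot)$. This is possible because $\underline u(0,x)\le\min(k_1,2x/\eps_n)$. For $q=2$, equation \eqref{reg} is invariant under $u(x)\mapsto-u(-x)$. Thus $u^n$ is odd and vanishes at $x=0$ and $x=\frac12$.

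Since $m>2$, the coefficients $a,b$ are bounded on $[-1,1]$. By \eqref{chareq}, the function $V=\phi(y)-Bt$ therefore gives a subsolution on $[0,T]\times[0,\frac12]$, if $B$ is large and then $T$ is small. After decreasing $T$, comparison yields
\[
u^n\ge\tfrac12\ge k_1\qquad\text{on }[0,T]\times[\tfrac12k_1^m,2k_1^m].
\]
We can now compare $u^n$ with $\underline u$ on $\{0\le x\le X(t,k_1),\ t\le T\}$. This gives $u^n\ge\Phi^{-1}(x)$ for $0\le x\le\frac12k_1^m$. Letting $n\to\infty$, we obtain $u(t,x)\ge x^{1/m}$ almost everywhere on this interval, for every $t\le T$.
\end{proof}

\end{document}
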